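# A short proof of the generalized Kauffman–Harary conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bakshi, Guo, Montoya-Vega, Mukherjee and Przytycki proved that Fox colorings distinguish all the arcs of a reduced alternating diagram of a prime link. We give a short, self-contained proof. If the difference of two distinct arcs is an integer combination of crossing relations, one summation shows that the crossings with the largest coefficient are joined to the rest of the diagram by exactly two edges. The only theorem of knot theory that we assume is the invariance of the coloring group under Reidemeister moves.

## 1. The theorem

Diagrams lie in $S^2$. A crossing is *nugatory* if some circle meets the diagram only at that crossing and has two of its four edge-ends on each side. A diagram is *reduced* if it has no nugatory crossing. A link is *prime* if it is non-split, is not the unknot, and is not a connected sum of two links that both differ from the unknot.

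The *coloring group* $\mathrm{Col}(D)$ is the abelian group generated by the arcs of $D$, with a relation $2b-a-c=0$ at each crossing, where $b$ is the over-arc and $a,c$ are the under-arcs. It is a link invariant. A *Fox $k$-coloring* is a homomorphism $\mathrm{Col}(D)\to\mathbb Z_k$.

Let $H(D)$ be the kernel of the homomorphism $\mathrm{Col}(D)\to\mathbb Z$ that sends every arc to $1$. For any base arc $o$,
$$\mathrm{Col}(D)=\mathbb Z o\oplus H(D),\qquad H(D)\cong \mathrm{Col}(D)/\langle o\rangle .$$
An arc $a$ *represents* the element $a-o$ of $H(D)$. The group $H(D)$ is called $\mathrm{Col}^{red}(D)$ in [3], and it is the first homology group of the double branched cover. It is zero for every diagram of the unknot.

For a connected alternating diagram with at least one crossing, let $C$ be the *reduced crossing matrix*. Its rows are the relations, with the column of $o$ and the row of the crossing over which $o$ passes deleted. The *determinant* is $\delta=|\det C|$.

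**Theorem 1** ([3]). *Let $D$ be a reduced alternating diagram of a prime link, with $n$ crossings. Then $H(D)$ is finite of order $\delta$. Write $H(D)\cong\mathbb Z_{m_1}\oplus\dots\oplus\mathbb Z_{m_s}$ with $m_{i+1}\mid m_i$ and $m_s>1$.*

* *(a) Distinct arcs are distinct in $\mathrm{Col}(D)$. Equivalently, they represent distinct elements of $H(D)$.*
* *(b) Any two distinct arcs are distinguished by a Fox $\delta$-coloring.*
* *(c) There are $s$ Fox $m_1$-colorings that together distinguish all the arcs, and $s<n$.*
* *(d) The columns of $m_1C^{-1}$ modulo $m_1$, extended by $0$ on the base arc, are Fox $m_1$-colorings that together distinguish all the arcs.*

This comprises all of Conjecture 2.3 and Theorems 3.5 and 3.6 of [3]. Our numbering and description of [3] follow its arXiv version.

### Previous work

Harary and Kauffman [8] conjectured that, for a reduced alternating knot diagram of prime determinant $p$, every non-constant $p$-coloring gives distinct arcs distinct colors. Asaeda, Przytycki and Sikora [1] proposed the generalization (a) and proved it for Montesinos links. Mattman and Solis [10] proved the original conjecture, and Cheng [6] adapted their method to virtual knots of prime determinant.

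The only earlier proof of Theorem 1 that I know is that of [3]. It has three layers.

1. It inverts $C$ and identifies the transpose of $C$ with a crossing matrix of the mirror image. Two indistinguishable arcs then give a "pseudo coloring" of the mirror image.
2. It excludes pseudo colorings by [10, Proposition 3.2], where the main difficulty lies. That proof chooses an Euler circuit, classifies the crossings met by an edge of maximal color, and shows that such edges form a single subpath of the circuit. It then follows the knot to identify a connected summand, and repeats the argument for the minimal color.
3. The summands are non-trivial by the theorem that reduced alternating diagrams are knotted. This goes back to Bankwitz [5]; see also [4].

### What is new

The contribution is the proof. Layer 1 disappears because we work directly with the relations. Layer 2 is replaced by one inequality, (3) below, which needs no case analysis and treats knots and links alike. Layer 3 follows from the same inequality by a short induction, so it need not be quoted. Section 2 contains the whole proof. Section 3 draws some further consequences, including an exact criterion for two arcs to be equal and a version for virtual links.

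Several ingredients are borrowed. The two-in, two-out orientation of an alternating diagram is used in [4, 10], and the idea of looking at a maximum is in [10]. Studying a Laplacian on the set where a function is largest is standard in chip-firing; see the proof of [2, Proposition 3.1]. Lemma 1 is a directed analogue of the injectivity of the Abel–Jacobi map of a bridgeless graph [2, Theorem 1.8]. No result of these papers is assumed.

## 2. The proof

In Lemmas 1–3, $D$ is any connected alternating diagram with $n\ge1$ crossings.

### 2.1. Equal arcs force a two-edge cut

Let $V$ be the set of crossings. Each arc passes over exactly one crossing, and we give the arc and that crossing the same name.

The projection of $D$ is a 4-valent graph $G$ on $V$, possibly with loops and multiple edges. Direct each edge from its over-end to its under-end. The two edges leaving $v$ make up the arc $v$, and the two edges entering $v$ lie on the under-arcs at $v$. So the relation at $v$ is
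$$r_v=2v-\sum_{u\to v}u\ \in\mathbb Z^V,$$
where the sum runs over the edges entering $v$. For $x\colon V\to\mathbb Z$, collecting terms edge by edge gives
$$R(x):=\sum_{v\in V}x(v)\,r_v=\sum_{\text{edges }u\to v}\bigl(x(u)-x(v)\bigr)\,u. \tag{1}$$
Two arcs $a,b$ are equal in $\mathrm{Col}(D)$ exactly when $a-b=R(x)$ for some $x$.

For $S\subseteq V$, let $d(S)$ be the number of edges from $S$ to $V\setminus S$. Every vertex has as many incoming as outgoing edges, and $G$ is connected. Hence
$$d(S)=d(V\setminus S)\ge1\qquad\text{whenever }\emptyset\ne S\ne V. \tag{2}$$
If $d(S)=1$, we call the two edges between $S$ and $V\setminus S$ a *2-cut*.

**Lemma 1.**

* *(i) $R(x)=0$ if and only if $x$ is constant.*
* *(ii) If two distinct arcs are equal in $\mathrm{Col}(D)$, then $G$ has a 2-cut.*

*Proof.* If $x$ is constant, then $R(x)=0$ by (1). Otherwise, let $S$ be the set on which $x$ is largest, and add up the coefficients in (1) of the arcs in $S$. An edge inside $S$ contributes $0$, and an edge leaving $S$ contributes at least $1$. Thus
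$$\sum_{u\in S}\bigl(\text{coefficient of }u\text{ in }R(x)\bigr)\ \ge\ d(S)\ \ge\ 1. \tag{3}$$
This proves (i). If $R(x)=a-b$ for distinct arcs $a,b$, then $x$ is not constant and the left side of (3) is at most $1$. So $d(S)=1$. ∎

This already proves (a) for diagrams without a 2-cut. It remains to see that primeness of the link excludes 2-cuts.

### 2.2. A two-edge cut makes the link composite

The next lemma is standard. We include its proof for completeness.

**Lemma 2.** *If $d(S)=1$, then $D=D_1\mathbin{\#}D_2$ for connected alternating diagrams $D_1,D_2$ with crossing sets $S$ and $V\setminus S$. They are reduced if $D$ is, and $H(D)\cong H(D_1)\oplus H(D_2)$.*

*Proof.* Let $e$ be the edge leaving $S$ and $f$ the edge entering $S$, with tails $a$ and $c$ respectively. Both $S$ and $V\setminus S$ induce connected subgraphs, since by (2) each component of either has an edge leaving it.

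By (2), $G$ has no bridge, so $e$ borders two different faces. The boundary of each is a closed walk that uses $e$ once, so it also uses $f$. Join the midpoints of $e$ and $f$ through each of these faces. The resulting circle meets $D$ twice and separates $S$ from $V\setminus S$.

Cutting along this circle and closing up each side gives $D=D_1\mathbin{\#}D_2$. The new edge of $D_1$ runs from $a$ to the head of $f$, and that of $D_2$ runs from $c$ to the head of $e$. Each joins an over-end to an under-end, so both diagrams alternate. We recover $D$ from $D_i$ by a change inside a small disc on the new edge, so a nugatory crossing of $D_i$ would be nugatory in $D$.

Finally, applying (1) to the indicator function of $S$ gives
$$R(\mathbf 1_S)=a-c. \tag{4}$$
Hence $H(D)\cong\mathrm{Col}(D)/\langle a\rangle=\mathrm{Col}(D)/\langle a,c\rangle$. Once we set $a=c=0$, the relations at $S$ involve only arcs in $S$, and they present $\mathrm{Col}(D_1)/\langle a\rangle$. The other relations involve only the other arcs, and they present $\mathrm{Col}(D_2)/\langle c\rangle$. ∎

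**Lemma 3.** *If $D$ is reduced, then $|H(D)|\ge n\ge2$. In particular, $D$ is not a diagram of the unknot.*

*Proof.* A one-crossing diagram is not reduced, so $n\ge2$. If $G$ has no 2-cut, the $n$ arcs represent distinct elements of $H(D)$ by Lemma 1. Otherwise Lemma 2 gives reduced summands with $n',n''\ge2$ crossings, and induction on $n$ gives $|H(D)|\ge n'n''\ge n'+n''=n$. ∎

**Proof of Theorem 1(a).** The link is non-split and is not the unknot, so $D$ is connected and has a crossing. Suppose two distinct arcs are equal in $\mathrm{Col}(D)$. By Lemmas 1 and 2, $D$ is the connected sum of two connected reduced alternating diagrams, each with a crossing. By Lemma 3, neither represents the unknot. This contradicts primeness. ∎

### 2.3. The colorings

**Proof of the rest of Theorem 1.** By Lemma 1(i), the relations $r_v$ with $v\ne o$ are linearly independent, and $r_o$ is minus their sum. They lie in the lattice of vectors with coefficient sum zero, which we identify with $\mathbb Z^{n-1}$ by dropping the coordinate $o$. So $C$ is nonsingular and, writing vectors as rows,
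$$H(D)=\mathbb Z^{n-1}/\,\mathbb Z^{n-1}C .$$
Thus $|H(D)|=\delta$ and $s\le n-1$.

A homomorphism $\varphi\colon H(D)\to\mathbb Z_k$ gives the Fox coloring $a\mapsto\varphi(a-o)$. So the coordinates of any embedding $H(D)\hookrightarrow(\mathbb Z_k)^t$ give $t$ Fox $k$-colorings that together distinguish any two arcs that differ in $\mathrm{Col}(D)$. By (a), we only need to name the embeddings.

Each $\mathbb Z_{m_i}$ embeds in $\mathbb Z_\delta$ and in $\mathbb Z_{m_1}$. So $H(D)$ embeds in $(\mathbb Z_\delta)^s$ and in $(\mathbb Z_{m_1})^s$, which proves (b) and (c).

For (d), the matrix $L=m_1C^{-1}$ is integral because $m_1$ annihilates $H(D)$. An integer row vector $z$ satisfies $zL\equiv0\pmod{m_1}$ exactly when $z\in\mathbb Z^{n-1}C$. So $z\mapsto zL$ embeds $H(D)$ in $(\mathbb Z_{m_1})^{n-1}$, and the corresponding colorings are the columns of $L$. ∎

## 3. Further consequences

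Nothing in this section is needed for Theorem 1.

### The original conjecture

Let $D$ be a reduced alternating knot diagram with prime determinant $p$. Then $H(D)\cong\mathbb Z_p$ is not a direct sum of two non-zero groups, so $G$ has no 2-cut by Lemmas 2 and 3. By Lemma 1, the arcs represent distinct elements of $H(D)$. A non-constant $p$-coloring restricts to a non-zero homomorphism $H(D)\to\mathbb Z_p$, which must be injective. This recovers the theorem of Mattman and Solis.

### Exactly which arcs are equal

Call two arcs *partners* if they contain the two edges of a 2-cut. The following criterion assumes neither that $D$ is reduced nor that the link is prime; compare [3, Theorem 4.2]. Its proof peels off level sets, as in [7, Lemma 1.3].

**Theorem 2.** *In a connected alternating diagram with at least one crossing, two arcs are equal in $\mathrm{Col}(D)$ if and only if they are joined by a chain of partners. The colorings of Section 2.3 distinguish all other pairs.*

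*Proof.* Partners are equal in $\mathrm{Col}(D)$ by (4). Conversely, let $a-b=R(x)$, and induct on $\max x-\min x$. If $a$ and $b$ are the same arc, there is nothing to prove.

Otherwise, as in Lemma 1, $x$ is not constant and the set $S$ on which it is largest has $d(S)=1$. By (1), the tail of the edge leaving $S$ has a positive coefficient in $R(x)$, so it is $a$. Let $c$ be the tail of the edge entering $S$. Then $c$ is a partner of $a$, and (4) gives $c-b=R(x-\mathbf 1_S)$. The function $x-\mathbf 1_S$ has the same minimum as $x$ and a smaller maximum, so induction applies.

The construction of the colorings in Section 2.3 used only Lemma 1(i), which gives the last assertion. ∎

### Virtual links

The authors of [3, §6.2] ask whether the conjecture holds for virtual links whose determinant is not prime. For a virtual diagram, form $G$, $\mathrm{Col}(D)$ and $H(D)$ from the classical crossings alone. Connectedness likewise ignores virtual crossings.

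Call a connected virtual diagram *reduced* if no vertex is a cut point of the topological space $G$. Call a virtual link *prime* if it is non-split, is not the unknot, and has no diagram $D_1\mathbin{\#}D_2$ in which neither summand represents the unknot.

**Corollary 3.** *With these definitions, Theorems 1 and 2 hold for virtual diagrams.*

*Proof.* We use two standard facts [9]. The coloring group is an invariant of virtual links. Also, moving the classical crossings intact and redrawing the edges between them, with all new intersections virtual, does not change the virtual link. In particular, every diagram of a non-split link is connected.

Lemma 1 and Section 2.3 do not use planarity. In Lemma 2, obtain the circle by redrawing $D$ with $S$ inside a circle and $V\setminus S$ outside, so that only $e$ and $f$ cross it, once each. The graph $G$ arises from the graph of either summand by a change in the middle of one edge. So a vertex that is a cut point of a summand is a cut point of $G$, and the summands are reduced if $D$ is. Finally, a 4-valent graph with one vertex consists of two loops and is not reduced, as Lemma 3 requires. Everything else is unchanged. ∎
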